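\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the $\Omega(\sqrt m)$ Lower Bound for\\
Randomized Online Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
In online set cover, elements arrive one at a time and must be covered by
irrevocable purchases from a family of $m$ sets. Doron-Arad and Naor recently
showed that the competitive ratio of any randomized algorithm is
$\Omega(\sqrt m)$, even if it knows the set system and has unlimited computing
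power. A construction of Levin gives a second proof. Both proofs first establish
the existence of an expanding combinatorial structure and then analyze a random
halving process on it.

We give a direct proof from a single random experiment. The adversary draws
independent random candidate covers and discards them from last to first. The
analysis consists of a symmetry observation and one application of Jensen's
inequality, and gives the lower bound $\sqrt m/32$ for every $m\ge1$.
\end{abstract}

\section{Introduction}

The set cover problem asks for the fewest sets, out of $m$ given ones, that
together contain all $n$ elements of a universe. The greedy algorithm
approximates the optimum within $O(\log n)$~\cite{Chvatal79}, and no
polynomial-time algorithm does asymptotically better unless
$\mathrm P=\mathrm{NP}$~\cite{DS14}. In the online version, due to Alon,
Awerbuch, Azar, Buchbinder, and Naor~\cite{AAABN09}, elements are requested one
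by one, each must be covered on arrival, and a purchased set cannot be returned.
They gave an $O(\log m\log n)$-competitive algorithm. In terms of $m$ alone, a
randomized algorithm of Korman~\cite{Korman04}, whose running time is not
restricted, achieves the ratio $\widetilde O(\sqrt m)$.

For two decades, the lower bound against such unrestricted randomized algorithms
stood at $\Omega(\log m)$. Doron-Arad and Naor~\cite{DN26} raised it to
$\Omega(\sqrt m)$. Using a first moment calculation and entropy estimates, they
construct a \emph{union-expanding} family of possible optimal solutions, in which
any $\lceil\sqrt m\rceil$ members together use $\Omega(m)$ sets. Their adversary
repeatedly discards a random half of this family. The analysis follows a
\emph{witness} owned by the algorithm in each round, and a Chernoff bound shows
that many witnesses are distinct.

Levin~\cite{Levin26} then proved an $\widetilde\Omega(\log m\log n)$ lower bound,
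and his \emph{inner instance} gives another proof of the $\Omega(\sqrt m)$ bound.
Using a Chernoff bound and a Catalan count of subtrees, he colors a binary tree
so that every small subtree at the root has many colors. His adversary walks down
a random path and requests boundaries of subtrees, and the analysis follows the
subtrees that the algorithm is forced to buy.

Each proof thus has two probabilistic stages, one to build an expanding structure
and another to defeat the algorithm on it. This suggests the following question.

\begin{question}\label{q:direct}
\emph{Can the $\Omega(\sqrt m)$ lower bound be proved directly, without first
constructing an expanding structure?}
\end{question}

\subsection{Our Results}

We answer Question~\ref{q:direct} affirmatively. We reprove the main theorem
of~\cite{DN26} in the same model and on the same set system, with an explicit
constant and for all $m$.

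\begin{restatable}{theorem}{main}\label{thm:main}
For every $m\ge1$, there is a set system with $m$ sets and $2^m-1$ elements on
which any randomized algorithm for unweighted online set cover has competitive
ratio at least $\sqrt m/32$ against an oblivious adversary. This holds in the
known-instance model.
\end{restatable}

The proof occupies Sections~\ref{sec:construction} and~\ref{sec:hardness} and
relies on no earlier result about set cover. It needs no expansion lemma, no
concentration bound for the algorithm's progress, and no bookkeeping of witnesses
or subtrees. The only enumeration it uses is that an $m$-element set has $2^m$
subsets.

\subsection{Our Techniques}

Draw $M=2^k$ independent \emph{candidate covers} $W_1,\ldots,W_M$, each made of
$k$ random sets. For $j=M,M-1,\ldots,1$, the adversary forces the algorithm to
own one of the first $j$ candidates in full. The offline solution just buys
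$W_1$. When $j$ candidates remain, the requests have revealed nothing about their
order, so the algorithm owns $W_j$ with probability at least $1/j$. It therefore
collects $\sum_j 1/j=\Omega(k)$ candidates in expectation.

Informally, this is expensive because the algorithm's purchases are described by
only $m$ bits. A fixed quarter of the sets contains a random candidate with
probability $4^{-k}$, and there are just $2^k$ candidates. Each candidate that
the algorithm fits into a budget of $m/4$ sets thus uses up about $k$ of these
bits, and fitting $\Omega(k)$ of them is impossible once $k$ is a large enough
multiple of $\sqrt m$. Inequality~\eqref{eq:jensen} makes this precise.

\paragraph{Relation to earlier arguments.}
The set system, the shrinking family of candidate covers, and the forcing batches
of Lemma~\ref{lem:forcing} are due to Doron-Arad and Naor~\cite{DN26}. So is the
insight that few random candidates fit in a small budget. Obtaining a harmonic
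sum by eliminating options one at a time is classical in lower bounds for task
systems and paging~\cite{BLS92,FKLMSY91}, and bounding a maximum by a sum of
exponential moments is also standard~\cite[Section~2.5]{BLM13}. Our contribution
is to let one independent sample supply both the candidates and their order of
elimination. The whole analysis then concerns one quantity, the number of
candidates contained in a given collection of sets.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:construction}
describes the requests, and Section~\ref{sec:hardness} proves
Theorem~\ref{thm:main}. Section~\ref{sec:discussion} discusses the scope of the
argument.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Unweighted online set cover]
A set system consists of a finite universe $\mathcal U$ and sets
$S_1,\ldots,S_m\subseteq\mathcal U$. Elements of $\mathcal U$ are requested in
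sequence. After each request, and before seeing the next, the algorithm may buy
any sets it likes, and it must then own a set containing the requested element.
Purchases are permanent. The \emph{cost} is the number of sets bought, and $\OPT$
is the least number of sets that cover all the requests.
\end{definition}

\paragraph*{Model and adversary.}
We work in the \emph{known-instance} model, where the algorithm is given the set
system at the start and only the requests are hidden. A lower bound here also
applies to algorithms that learn the set system online. The adversary is
\emph{oblivious}: an algorithm is $\alpha$-competitive if on each fixed request
sequence its expected cost is at most $\alpha\cdot\OPT$. Time and memory are
unrestricted.

\paragraph*{Notation.}
We write $[m]:=\{1,\ldots,m\}$ and describe a collection of sets by its indices,
a subset of $[m]$.

\section{The Construction}\label{sec:construction}

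\paragraph*{The set system.}
As in~\cite{DN26}, the universe has one element $u_A$ for each nonempty
$A\subseteq[m]$, and $u_A\in S_i$ exactly when $i\in A$. Hence $X\subseteq[m]$
covers $u_A$ if and only if $X\cap A\neq\emptyset$.

\paragraph*{Candidate covers.}
Let $k:=\lceil4\sqrt m\,\rceil$ and $M:=2^k$. Draw $W_1,\ldots,W_M\subseteq[m]$
independently, each as the set of values of $k$ independent uniform samples from
$[m]$. Samples may repeat, and so may candidates.

\paragraph*{Forcing batches.}
The rounds are numbered downwards, $j=M,M-1,\ldots,1$. In round $j$ the adversary
requests, in lexicographic order, the elements of
\[
F_j:=\{u_A : A\cap W_i\ne\emptyset\text{ for all }i\le j\}.
\]
(Elements that were already requested may be skipped.) The candidate $W_1$ covers
every batch, so for every outcome of the draws,
\begin{equation}\label{eq:opt}
\OPT\le k\le5\sqrt m.
\end{equation}

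\begin{lemma}\label{lem:forcing}
If $X\subseteq[m]$ covers $F_j$, then $W_i\subseteq X$ for some $i\le j$.
\end{lemma}

\begin{proof}
Otherwise $A:=[m]\setminus X$ meets each of $W_1,\ldots,W_j$. Then $u_A\in F_j$,
but $X$ does not cover $u_A$.
\end{proof}

\section{The Hardness Proof}\label{sec:hardness}

Fix a randomized algorithm. Probabilities are taken over the candidates and the
algorithm's coins, which are independent of each other. Let $X_j\subseteq[m]$ be
the sets that the algorithm owns at the end of round $j$, so its cost is $|X_1|$.
Call a subset of $[m]$ \emph{small} if its size is at most $m/4$, and put
\[
p:=\Pr[X_1\text{ is small}].
\]
Let $Y$ be the largest small member of the chain
$\emptyset\subseteq X_M\subseteq\cdots\subseteq X_1$.

\begin{lemma}\label{lem:symmetry}
For every $j\in[M]$, we have $\Pr[W_j\subseteq Y]\ge p/j$.
\end{lemma}

\begin{proof}
For $i\le j$, let $E_i$ be the event that $X_j$ is small and contains $W_i$. If
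$X_1$ is small then so is $X_j$, and Lemma~\ref{lem:forcing} gives
$\Pr[E_1\cup\cdots\cup E_j]\ge p$. Swapping $W_i$ with $W_j$ preserves the
distribution of the candidates. It changes none of the batches $F_M,\ldots,F_j$,
and hence, for fixed coins, does not change $X_j$. So $E_1,\ldots,E_j$ are equally
likely, and $\Pr[E_j]\ge p/j$. On $E_j$ we have $W_j\subseteq X_j\subseteq Y$.
\end{proof}

It remains to compare $Y$ with a small set that is fixed in advance.

\main*

\begin{proof}
For $Z\subseteq[m]$, let $N(Z)$ be the number of indices $j\in[M]$ with
$W_j\subseteq Z$. By Lemma~\ref{lem:symmetry},
\[
\E[N(Y)]\ge p\sum_{j=1}^M\frac1j\ge p\ln M\ge\frac{pk}{2}.
\]
For a \emph{fixed} small $Z$, the $M$ events $W_j\subseteq Z$ are independent,
and each has probability $(|Z|/m)^k\le4^{-k}=M^{-2}$. Thus
$\E[M^{N(Z)}]\le(1+M\cdot M^{-2})^M\le e$. The set $Y$ depends on the candidates,
but it is always one of the at most $2^m$ small sets. By Jensen's inequality,
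\begin{equation}\label{eq:jensen}
2^{pk^2/2}
\;\le\;M^{\E[N(Y)]}
\;\le\;\E\big[M^{N(Y)}\big]
\;\le\;\sum_{Z\text{ small}}\E\big[M^{N(Z)}\big]
\;\le\;e\cdot2^m
\;\le\;2^{3m}.
\end{equation}
Hence $p\le6m/k^2\le3/8$, and the expected cost is at least
$(1-p)\,m/4\ge5m/32$.

By averaging, there is an outcome of $W_1,\ldots,W_M$ for which the expected cost
over the coins alone is at least $5m/32$. This outcome determines a fixed request
sequence, and by~\eqref{eq:opt} the algorithm's ratio on it is at least
$\sqrt m/32$.
\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

We have obtained the $\Omega(\sqrt m)$ lower bound from two properties of one
random sample: its symmetry, in Lemma~\ref{lem:symmetry}, and its independence,
in~\eqref{eq:jensen}. The derivation of $p\le6m/k^2$ did not use the value of
$k$. So for every $k\ge1$ the construction has $\OPT\le k$, while any algorithm
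buys more than $m/4$ sets with probability at least $1-6m/k^2$.

The earlier papers contain further results that we do not reprove. Doron-Arad and
Naor~\cite{DN26} show that low cost is exponentially unlikely on their
distribution, and they also treat random arrival order and bounded memory.
Levin's inner instance~\cite{Levin26} has only $2^{O(\sqrt m)}$ elements, which
is essential for his $\widetilde\Omega(\log m\log n)$ bound. Our universe, like
that of~\cite{DN26}, has $2^m-1$.

\begin{question}
Is there an equally direct proof of the $\Omega(\sqrt m)$ lower bound that uses
only $2^{O(\sqrt m)}$ elements?
\end{question}

\begin{thebibliography}{9}

\bibitem{AAABN09}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
\emph{SIAM Journal on Computing}, 39(2):361--370, 2009.

\bibitem{BLS92}
A.~Borodin, N.~Linial, and M.~E. Saks.
An optimal on-line algorithm for metrical task system.
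\emph{Journal of the ACM}, 39(4):745--763, 1992.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{Chvatal79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{Proceedings of STOC}, pages 624--633, 2014.

\bibitem{DN26}
I.~Doron-Arad and J.~Naor.
A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for
randomized online set cover.
arXiv:2609.12183, 2026.

\bibitem{FKLMSY91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{Journal of Algorithms}, 12(4):685--699, 1991.

\bibitem{Korman04}
S.~Korman.
\emph{On the Use of Randomization in the Online Set Cover Problem}.
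Master's thesis, Weizmann Institute of Science, 2004.

\bibitem{Levin26}
R.~Levin.
An $\widetilde\Omega(\log n\log m)$ information-theoretic lower bound for
randomized online set cover.
arXiv:2609.20610, 2026.

\end{thebibliography}

\end{document}
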